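\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calfb}{\overline{\mathcal{F}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sminus}{\smallsetminus}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Not}[Thm]{Notation}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

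\title[Fusion systems with the same cohomology]{Fusion systems with the
same cohomology and the same stable homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each prime $p\ge7$, we exhibit non-isomorphic saturated fusion systems
over one group of order $p^p$ whose classifying spaces have the same mod $p$
cohomology algebra, the same Steenrod operations, the same Bockstein spectral
sequence and the same stable homotopy type. The number of fusion systems
sharing all of these invariants grows exponentially with $p$. Their central
quotients show that a simple fusion system is not determined by the stable
homotopy type of its classifying space.
\end{abstract}

\maketitle

A saturated fusion system $\calf$ over a finite $p$-group $S$ records which
subgroups of $S$ are to be regarded as conjugate, and by which isomorphisms.
The basic example is the system $\calf_S(G)$ of a finite group $G$ with Sylow
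$p$-subgroup $S$. Every saturated fusion system has a classifying space
$B\calf$, which is the $p$-completion of $BG$ in that example, and the
homotopy type of $B\calf$ determines $\calf$ \cite{BLO,Chermak}. We refer to
\cite{AKO} for the general theory.

One would like to know how much of $B\calf$ is needed to recover $\calf$. Two
invariants have been studied for this purpose. The first is mod $p$
cohomology, as an algebra over the Steenrod algebra and together with its
Bockstein spectral sequence. Broto and Levi \cite{BL} asked whether this
determines the homotopy type of $BG$ for a finite $p$-group $G$. They proved
that it does for several families of $2$-groups, and further positive results
are due to D\'iaz, Ruiz and Viruel \cite{DRV}. The integral cohomology ring
alone does not suffice, by examples of Leary \cite{Leary}. The second
invariant is the stable homotopy type. Martino and Priddy \cite{MP} showed
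that it does not in general determine the fusion system of a finite group,
while Ragnarsson \cite{Rag} showed that $\calf$ is determined by the
suspension spectrum of $B\calf$ together with the map to it from that of $BS$.

In this paper, we give a negative answer to the question of Broto and Levi
for classifying spaces of fusion systems, and show that the answer is still
negative when the stable homotopy type is also prescribed. For $p\ge5$, we
consider saturated fusion systems $\calf_I$, indexed by the subsets
$I\subseteq\F_p$, over a single group of order $p^p$. The isomorphism type of
$\calf_I$ remembers $I$ up to affine transformations. Our main result,
Theorem \ref{t:main}, says that both invariants depend only on the size of
$I$. Each $\calf_I$ has a central subgroup of order $p$, and the quotient
$\calfb_I$ is simple when $|I|\ge2$. The stable homotopy type of $B\calfb_I$
again depends only on $|I|$. This gives examples for every $p\ge7$, and
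exponentially many as $p$ grows (Example \ref{ex:pair} and Corollary
\ref{c:count}). We know of no earlier pair of fusion systems for which both
invariants agree, nor of an earlier proof that the stable homotopy type fails
to distinguish simple fusion systems.

These examples are exotic: they are not fusion systems of finite groups. So
we do not settle the question of Broto and Levi in its original form. Also,
for the simple quotients, our result concerns the stable homotopy type only,
and not the cohomology ring.

The fusion systems themselves come from earlier work. The systems $\calfb_I$
occur in Oliver's classification \cite[Theorem 2.8]{Oliver}. We build them,
and their central extensions, by the method of that paper and of Craven,
Oliver and Semeraro \cite[Section 2]{COS}: a copy of $\SL_2(p)$ is made to
act on each of a chosen set of small self-centralizing subgroups. The new
ingredient is an action of the full symmetric group on the cohomology of the
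Sylow normalizer, which permutes the $p$ classes of these subgroups
(Proposition \ref{p:sym}). Automorphisms of the $p$-group permute them only
by affine maps. The stable splitting in Section \ref{s:stable} is in the
spirit of Webb's formula for group cohomology \cite{Webb}, and of Yagita's
splittings for fusion systems over extraspecial groups \cite{Yagita}.

Throughout, $H^*(-)$ denotes cohomology with coefficients in $\F_p$, and
$\beta$ is the Bockstein. We write $r|_P$ for the restriction of a class $r$
to a subgroup $P$, and $\tr_P^Q$ for the transfer. All classifying spaces are
$p$-completed.

\section{Background}\label{s:background}

We first make precise the cohomological invariant under consideration.

\begin{Defi}
Two spaces are \emph{cohomologically equivalent} if there is an isomorphism
between their mod $p$ cohomology algebras which commutes with the Steenrod
operations, and which induces isomorphisms on all pages of their Bockstein
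spectral sequences. They are \emph{stably equivalent} if their suspension
spectra are homotopy equivalent.
\end{Defi}

For a fusion system $\calf$ over $S$, let $H^*(\calf)\subseteq H^*(S)$ be the
algebra of stable elements: those $r$ such that $\varphi^*(r)=r|_P$ for every
morphism $\varphi\colon P\to S$ in $\calf$. It is enough to check this
condition on a set of morphisms which generates $\calf$. The next theorem
collects what we need to know about classifying spaces.

\begin{Thm}\label{t:BF}
Each saturated fusion system $\calf$ over a finite $p$-group $S$ has a
classifying space $B\calf$, unique up to homotopy equivalence, which comes
with a map $\iota\colon BS\to B\calf$. The following hold.
\begin{enuma}
\item The map $\iota^*$ is an isomorphism from $H^*(B\calf)$ onto
$H^*(\calf)$.
\item The stable map $\Sigma^\infty\iota$ has a right homotopy inverse.
\item Two saturated fusion systems are isomorphic if and only if their
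classifying spaces are homotopy equivalent.
\end{enuma}
\end{Thm}

\begin{proof}
Existence and uniqueness are due to Chermak \cite{Chermak}. Points (a) and
(c) then follow from \cite[Theorems 5.8 and 7.4]{BLO}. For (b), see
\cite[Section 5]{BLO} and \cite{Rag}.
\end{proof}

We will check saturation with the following criterion, stated here only for
groups with a normal Sylow $p$-subgroup.

\begin{Prop}[{\cite[Proposition 5.1]{BLO2}}]\label{p:saturate}
Let $G$ be a finite group with normal Sylow $p$-subgroup $S$. Let
$Q_1,\dots,Q_m$ be subgroups of $S$, none of them $G$-conjugate to a subgroup
of another. Choose groups $\Delta_i$ with
$\Aut_G(Q_i)\le\Delta_i\le\Aut(Q_i)$, and let $\calf$ be the fusion system
generated by $\calf_S(G)$ and the $\Delta_i$. Assume, for each $i$, that
\begin{enuma}
\item $\Out_G(Q_i)$ is strongly $p$-embedded in $\Delta_i/\Inn(Q_i)$; and
\item $C_S(Q_i)\le Q_i$, and no proper subgroup of $Q_i$ is $\calf$-centric.
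\end{enuma}
Then $\calf$ is saturated.
\end{Prop}

We finish the section with a fact about transfers which will be used several
times.

\begin{Lem}\label{l:tr}
Let $P<Q$ be finite $p$-groups. If $r\in H^*(P)$ is the restriction of a
class in $H^*(Q)$, then $\tr_P^Q(r)=0$.
\end{Lem}

\begin{proof}
Restriction followed by transfer is multiplication by $|Q:P|$.
\end{proof}

\section{Fusion systems over a $p$-group with abelian subgroup of index $p$}
\label{s:systems}

From now on, $p\ge5$ is a prime.

\begin{Not}\label{n:groups}
Let $V$ be the additive group of functions $\F_p\to\F_p$, regarded as
polynomials in $X$ of degree at most $p-1$. Let $A<V$ be the subgroup of
functions whose values sum to zero, that is, of polynomials of degree at most
$p-2$. Let $Z=Z_1<Z_2<Z_3\le A$ be the subgroups of polynomials of degree
less than $1$, $2$ and $3$.

Let $x$ be the permutation $X\mapsto X+1$ of $\F_p$, and set $U=\gen{x}$. Let
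$T$ be the group of permutations $t_\lambda\colon X\mapsto\lambda X$, for
$\lambda\in\F_p^\times$. The affine group $UT$ acts on $V$ by
$gf=f\circ g^{-1}$. Set
\[ S=A\rtimes U,\qquad N=A\rtimes UT,\qquad S'=[S,S]. \]
For $s\in\F_p$, let $\delta_s\in V$ be the characteristic function of
$\{s\}$. Let $\alpha\in\Aut(N)$ be conjugation by $\delta_0$ inside
$V\rtimes UT$. For $i\in\F_p$, set
\[ x_i=\alpha^i(x),\qquad E_i=Z\gen{x_i},\qquad B_i=Z_2\gen{x_i},\qquad
M_i=S'\gen{x_i}. \]
\end{Not}

Thus $|S|=p^p$. The automorphism $\alpha$ has order $p$ and centralizes $A$
and $T$, and $x_i=(i\delta_0-i\delta_1)x$. Since $x-1$ lowers the degree of
each non-constant polynomial by exactly one, $S'=(x-1)A$ is the group of
polynomials of degree at most $p-3$. In particular, $E_i<B_i\le M_i$. Each of
these subgroups is the image under $\alpha^i$ of the one with index $0$, and
is normalized by $T$.

\begin{Lem}\label{l:groups}
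Assume Notation \ref{n:groups}.
\begin{enuma}
\item We have $Z(S)=Z$, $Z(S/Z)=Z_2/Z$ and $S/S'\cong C_p^2$. The maximal
subgroups of $S$ are $A$ and the $p$ distinct groups $M_i$, and all are
normal in $N$. No $M_i/Z$ is abelian.
\item The group $B_0$ is extraspecial of order $p^3$ and exponent $p$. It
contains its centralizer in $S$, and $B_0/Z$ contains its centralizer in
$S/Z$.
\item Set $L_0=N_N(B_0)$. Then $L_0=B_0\rtimes D$, where $D=\gen{X^2}T$.
There is a group $L=B_0\rtimes\SL_2(p)$ containing $L_0$, in which $\SL_2(p)$
centralizes $Z$, acts naturally on $B_0/Z$, and has $D$ as a Borel subgroup.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a,b) } The map $x-1$ induces an isomorphism $V/A\cong A/S'$, so
$\delta_0-\delta_1$ generates $A/S'$. Hence the $M_i$ are the maximal
subgroups other than $A$. The remaining statements follow by comparing
degrees. Note that $X^2\in S'$, since $p\ge5$.

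\smallskip\noindent\textbf{(c) } An element $f\in A$ normalizes $B_0$ exactly
when $(x-1)f\in Z_2$, that is, when $f\in Z_3$. So $L_0=Z_3UT=B_0\rtimes D$.
On $B_0/Z$, with basis $\{X,x\}$, the element $X^2$ acts as a transvection,
and $t_\lambda$ as the diagonal matrix with entries $\lambda^{-1},\lambda$.

The automorphisms of $B_0$ which centralize $Z$ form an extension of
$\Inn(B_0)\cong C_p^2$ by $\SL_2(p)$. The involution induced by $t_{-1}$
inverts $\Inn(B_0)$ and is central in the quotient. So its centralizer is a
complement to $\Inn(B_0)$. This complement contains the image of $D$, since
$D$ centralizes $t_{-1}$.
\end{proof}

\begin{Not}\label{n:systems}
For $i\in\F_p$, let $\Delta_i$ be the group of all automorphisms of $B_i$
which centralize $Z$. For $I\subseteq\F_p$, let $\calf_I$ be the fusion
system over $S$ generated by $\calf_S(N)$ and the $\Delta_i$ for $i\in I$.
Let $\calfb_I=\calf_I/Z$ be the fusion system over $S/Z$ generated by
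$\calf_{S/Z}(N/Z)$ and the groups $\SL_2(p)$ acting on $B_i/Z$ for $i\in I$.
\end{Not}

We call $I,J\subseteq\F_p$ \emph{affinely equivalent} if $J=\lambda I+\mu$
for some $\lambda\in\F_p^\times$ and $\mu\in\F_p$.

\begin{Prop}\label{p:systems}
The following hold for all $I,J\subseteq\F_p$.
\begin{enuma}
\item The fusion systems $\calf_I$ and $\calfb_I$ are saturated.
\item If $I$ and $J$ are affinely equivalent, then $\calf_I\cong\calf_J$ and
$\calfb_I\cong\calfb_J$. Otherwise, neither isomorphism holds.
\item If $|I|\ge2$, then $\calfb_I$ is simple.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a) } We apply Proposition \ref{p:saturate} to $N$ and the $B_i$, and
to $N/Z$ and the $B_i/Z$. For $j\ne i$, no $N$-conjugate of $B_i$ lies in
$B_j$, since $M_i$ is normal in $N$ and $M_i\cap B_j\le A$. A Borel subgroup
of $\SL_2(p)$ is strongly $p$-embedded. Each proper subgroup of $B_i$ is
carried into $Z_2$ by some element of $\Delta_i$. As $Z_2$ is a proper
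subgroup of the abelian group $A$, no such subgroup is centric. The same
holds modulo $Z$, and the other hypotheses are in Lemma \ref{l:groups}.

\smallskip\noindent\textbf{(b) } The automorphism $\alpha$ carries $\calf_I$
to $\calf_{I+1}$. The automorphism of $N$ which multiplies $A$ by $\lambda$
and centralizes $UT$ carries $\calf_I$ to $\calf_{\lambda I}$. This proves
the first statement.

For the second, note that $i\in I$ if and only if some element of
$M_i\sminus A$ is $\calf_I$-conjugate to an element of $A$. Indeed, $x_i$ is
such an element when $i\in I$. When $i\notin I$, the set $M_i\sminus A$ is
invariant under $N$ and meets no $B_j$ with $j\in I$. Now each automorphism
of $S$ normalizes $A$, which is the only abelian maximal subgroup. So it acts
on $S/S'$ by a triangular matrix, and permutes the $M_i$ by an affine map of
the indices. The same argument applies to $S/Z$.

\smallskip\noindent\textbf{(c) } A non-trivial strongly closed subgroup of
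$S/Z$ is normal, and so contains $Z(S/Z)=Z_2/Z$. It therefore contains
$B_i/Z$ for each $i\in I$. Any two of the $x_i$ generate $S$, so it is equal
to $S/Z$.

Thus each non-trivial normal subsystem of $\calfb_I$ is a fusion system over
$S/Z$, and hence has index prime to $p$. The automorphism group of $S/Z$ in
$\calfb_I$ is generated by the inner automorphisms and $T$. For $i\in I$, the
group $T$ acts on the centric subgroup $B_i/Z$ by elements of
$\SL_2(p)=O^{p'}(\SL_2(p))$. So by \cite[Theorem I.7.7]{AKO}, there is no
proper subsystem of index prime to $p$.
\end{proof}

For $|I|\ge2$, the systems $\calfb_I$ are exotic by
\cite[Theorem 2.8]{Oliver}, and hence so are the $\calf_I$. This depends on
the classification of finite simple groups, and will not be used below.

\section{Invariants of the fusion systems: a summary}\label{s:summary}

We can now state the main theorem.

\begin{Thm}\label{t:main}
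Fix a prime $p\ge5$ and subsets $I,J\subseteq\F_p$ such that $|I|=|J|$.
\begin{enuma}
\item The spaces $B\calf_I$ and $B\calf_J$ are cohomologically equivalent.
\item The spaces $B\calf_I$ and $B\calf_J$ are stably equivalent, and so are
$B\calfb_I$ and $B\calfb_J$.
\item If $I$ and $J$ are not affinely equivalent, then
$B\calf_I\not\simeq B\calf_J$ and $B\calfb_I\not\simeq B\calfb_J$.
\end{enuma}
\end{Thm}

\begin{proof}
Point (a) is shown in Proposition \ref{p:cohom}, and (b) follows from
Proposition \ref{p:stable}. Point (c) follows from Proposition
\ref{p:systems}(b) and Theorem \ref{t:BF}(c).
\end{proof}

The equivalences in (a) and (b) are constructed separately, and we do not
claim that the second induces the first.

\begin{Cor}\label{c:count}
For each prime $p\ge7$, there are more than $2^p/p^3$ pairwise non-isomorphic
saturated fusion systems over one group of order $p^p$ whose classifying
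spaces are all cohomologically equivalent and stably equivalent. There are
also more than $2^p/p^3$ pairwise non-isomorphic simple fusion systems over
one group of order $p^{p-1}$ whose classifying spaces are all stably
equivalent.
\end{Cor}

\begin{proof}
There are at least $2^p/(p+1)$ subsets of $\F_p$ of size $(p-1)/2$, and each
affine equivalence class has at most $p(p-1)$ members.
\end{proof}

The following pair covers the small primes, for which this bound says nothing.

\begin{Ex}\label{ex:pair}
Fix $p\ge7$, and set $I=\{0,1,2\}$ and $J=\{0,1,3\}$. One element of $I$ is
the average of the other two. This property is affinely invariant, and fails
for $J$. So $B\calf_I$ and $B\calf_J$ are cohomologically equivalent and
stably equivalent, but not homotopy equivalent. Likewise, $\calfb_I$ and
$\calfb_J$ are non-isomorphic simple fusion systems with stably equivalent
classifying spaces.
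\end{Ex}

\section{Cohomological preliminaries}\label{s:detect}

In this section, we show that $H^*(S)$ is detected on $A$ and the $E_i$. We
use $\alpha^i$ to identify $E_i$ with $E_0$.

\begin{Not}\label{n:coh}
Set $E=E_0=Z\times U$. Define $\sigma,\tau\in H^1(E)$ by letting $\sigma$
vanish on $Z$ with $\sigma(x)=1$, and $\tau$ vanish on $U$ and send each
constant function to its value. Set
\[ u=\beta\sigma,\qquad z=\beta\tau,\qquad \zeta_0=z^p-u^{p-1}z, \]
so that $H^*(E)=\Lambda(\sigma,\tau)\otimes\F_p[u,z]$. For $r\in H^*(S)$ and
$i\in\F_p$, set
\[ r_i=\bigl((\alpha^i)^*r\bigr)\big|_E\in H^*(E). \]
Define $a,b\in H^1(S)$ by $a(x_i)=1$ and $b(x_i)=i$ for all $i$, and set
$y=\beta a$ and $w=\beta b$.
\end{Not}

Thus $a$ and $y$ vanish on $A$, while $b$ and $w$ vanish on $M_0$. Also,
$a_i=\sigma$, $y_i=u$ and $w_i=iu$. We need three more classes.

\begin{Lem}\label{l:classes}
There are classes $\zeta,\eta,\theta\in H^*(S)$, of degrees $2p$, $2$ and
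$2p-2$, with the following properties.
\begin{enuma}
\item We have $\zeta_i=\zeta_0$ for all $i$, and
$\zeta|_A=\prod_{s\in\F_p}\beta e_s$, where $e_s\in H^1(A)$ is evaluation at
$s$.
\item We have $\eta|_A=0$, and $\eta_i=\sigma\tau+g(i)u$ for some function
$g\colon\F_p\to\F_p$.
\item We have $\theta|_A=0$, $\theta|_{M_0}=0$, and $\theta_i=i^{p-1}u^{p-1}$
for all $i$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } Let $\zeta$ be the mod $p$ top Chern class of the
$p$-dimensional complex monomial representation of $V\rtimes U=C_p\wr C_p$,
restricted to $S$. It is invariant under $\alpha$, which is induced by an
inner automorphism of this wreath product. The restriction of the
representation to $E$ is a character of $Z$ tensored with the regular
representation of $U$. So $\zeta|_E=\prod_{j\in\F_p}(z+ju)=\zeta_0$.

\smallskip\noindent\textbf{(b) } The surjection $x-1\colon V\to A$ induces a
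central extension $V\rtimes U\to S$, whose kernel consists of the constant
functions. Its class in $H^2(S)$ vanishes on $A$, since $V$ is elementary
abelian. The inverse image of $Z$ is $Z_2$, on which the lifts of all $x_i$
act in the same non-trivial way. So the restriction of this class to $E_i$ is
a combination of $\sigma\tau$ and $u$, in which the coefficient of
$\sigma\tau$ is non-zero and independent of $i$. Let $\eta$ be a suitable
scalar multiple of the class.

\smallskip\noindent\textbf{(c) } The $\F_pU$-module $H^1(A)$ is uniserial,
and $b|_A$ spans its socle. So there is $c\in H^1(A)$ whose $U$-conjugates
are the elements $c+sb|_A$ for $s\in\F_p$. Set
\[ \theta=w^{p-1}+\tr_A^S\bigl((\beta c)^{p-1}\bigr). \]
Since $\sum_{s\in\F_p}(\beta c+sw)^{p-1}=-w^{p-1}$ in $H^*(A)$, we have
$\theta|_A=0$. The class $c|_{S'}$ is $U$-invariant, and so extends to
$M_i=S'\rtimes\gen{x_i}$ for each $i$. By the Mackey formula and Lemma
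\ref{l:tr}, the transfer term vanishes on each $M_i$. Thus
$\theta|_{M_i}=w^{p-1}|_{M_i}$, which gives the other two statements.
\end{proof}

Set $P=\F_p[y,\zeta]$. This is a polynomial ring, as one sees by restricting
to $E$. The module calculation in the next lemma is of a familiar kind (see
\cite{AF}), and we include the short argument.

\begin{Lem}\label{l:E2}
The group $\bigoplus_{s\ge1}H^s(U;H^*(A))$ is a free $P$-module of rank $4p$,
where $\zeta$ acts through its restriction to $A$.
\end{Lem}

\begin{proof}
As a $U$-module, $H^*(A)=\Lambda(A^*)\otimes\Sym(A^*)$, where the second copy
of $A^*$ lies in degree $2$. Also, $A^*=V^*/\gen{\varepsilon}$, where $V^*$
has a basis $\{e_s\}$ permuted regularly by $U$ and $\varepsilon=\sum e_s$.
Multiplication by $\varepsilon$ gives exact sequences
\begin{gather}
0\to\Lambda^{j-1}A^*\to\Lambda^jV^*\to\Lambda^jA^*\to0, \label{e:ext}\\
0\to\Sym^{l-1}V^*\to\Sym^lV^*\to\Sym^lA^*\to0. \label{e:sym}
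\end{gather}
For $1\le j\le p-1$, the module $\Lambda^jV^*$ is free. So by \eqref{e:ext},
for $s\ge1$ and $0\le j\le p-1$, there are isomorphisms
\[ H^s(U;\Lambda^jA^*\otimes W)\cong H^{s+j}(U;W), \]
natural in the $\F_pU$-module $W$.

Set $\nu=\prod e_s$. The only monomials in $\Sym(V^*)$ fixed by $U$ are the
powers of $\nu$. Hence multiplication by $\nu$ induces isomorphisms
$H^s(U;\Sym^lV^*)\cong H^s(U;\Sym^{l+p}V^*)$ for all $s\ge1$ and $l\ge-1$. By
\eqref{e:sym} and the five lemma, the same holds with $A^*$ in place of $V^*$,
for $l\ge0$. Again by \eqref{e:sym}, for $s\ge1$, the group
$H^s(U;\Sym^lA^*)$ has dimension $1$ if $l\in\{0,1\}$, and vanishes if
$2\le l\le p-1$.

Finally, multiplication by $y$ is an isomorphism $H^s(U;W)\cong H^{s+2}(U;W)$
for $s\ge1$. So there is a $P$-basis with one element for each triple
$(s,j,l)$ such that $s\in\{1,2\}$, $0\le j\le p-1$ and $l\in\{0,1\}$.
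\end{proof}

\begin{Prop}\label{p:detect}
If $r\in H^*(S)$ is such that $r|_A=0$ and $r_i=0$ for all $i\in\F_p$, then
$r=0$.
\end{Prop}

\begin{proof}
Let $H^+$ be the kernel of restriction from $S$ to $A$. Consider the
homomorphism of graded $P$-modules
\[ \psi\colon H^+\longrightarrow\bigoplus_{i\in\F_p}H^*(E),\qquad
\psi(r)=(r_i)_{i\in\F_p}. \]
We must show that $\psi$ is injective.

\smallskip\noindent\textbf{Step 1: } We claim that the image of $\psi$ has
rank at least $4p$. For $0\le j\le p-1$ and $\kappa\in\{1,a,\eta,\beta\eta\}$,
the class $y^{p-j}w^j\kappa$ lies in $H^+$, and its $i$-th component is
$i^ju^p\kappa_i$. For each $i$, the four classes $\kappa_i$ are
\[ 1,\qquad\sigma,\qquad\sigma\tau+g(i)u,\qquad u\tau-\sigma z, \]
and they are linearly independent over $\F_p[u,z]$. Suppose that the images
of these $4p$ classes satisfy a linear relation with coefficients
$c_{j,\kappa}\in P$. Since $u$ and $\zeta_0$ are algebraically independent,
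we get $\sum_ji^jc_{j,\kappa}=0$ for all $i$ and $\kappa$. The Vandermonde
matrix $(i^j)$ is invertible, so all $c_{j,\kappa}$ vanish.

\smallskip\noindent\textbf{Step 2: } We next show that $H^+$ is torsion free
of rank $4p$. Consider the Lyndon--Hochschild--Serre spectral sequence of the
normal subgroup $A$ of $S$. The classes $y$ and $\zeta$ give permanent cycles
in it. The ideal $H^+$ is the part of $H^*(S)$ of positive filtration, so its
associated graded module has the form $C/C'$. Here $C'\subseteq C$ are
submodules of the free $P$-module of Lemma \ref{l:E2}.

The finitely generated modules $H^+$ and $C/C'$ have the same Poincar\'e
series, and hence the same rank. By Step 1 and Lemma \ref{l:E2}, this rank is
$4p$, and $C'$ has rank zero. So $C'=0$, and $C/C'$ is torsion free. The term
of least filtration in a non-zero homogeneous element of $P$ is a single
monomial in $y$ and $\zeta$, and it acts injectively on $C/C'$. Thus $H^+$ is
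torsion free.

By the two steps, $\Ker(\psi)$ is torsion free of rank zero. So $\psi$ is
injective.
\end{proof}

\section{Symmetries of the cohomology ring}\label{s:sym}

Set $R=H^*(N)$, which we identify with the algebra of $T$-invariant classes
in $H^*(S)$. By the definition of $\calf_I$,
\begin{equation}\label{e:stable}
H^*(\calf_I)=\bigl\{r\in R\;\big|\;((\alpha^i)^*r)|_{B_0}
\text{ is $L$-invariant for each $i\in I$}\bigr\}.
\end{equation}
Let $K\subseteq H^*(E)$ be the group of classes which are invariant under
$Z_2T$ and which vanish on $Z$. If $r\in R$, then each $r_i$ is invariant
under $Z_2T$ and restricts to $r|_Z$. So $r_i-r_j\in K$ for all $i$ and $j$.

\begin{Lem}\label{l:K}
The group $K$ is a free module over $\F_p[u^{p-1},\zeta_0]$, with basis
\[ \sigma u^{p-2},\qquad u^{p-1}=\beta(\sigma u^{p-2}),\qquad
\sigma\tau u^{p-2},\qquad\beta(\sigma\tau u^{p-2}). \]
In particular, $K$ is acyclic with respect to $\beta$.
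\end{Lem}

\begin{proof}
A suitable element of $Z_2$ fixes $\sigma$ and $u$, and sends $\tau$ to
$\tau+\sigma$ and $z$ to $z+u$. Its invariants in $\F_p[u,z]$ form the ring
$\F_p[u,\zeta_0]$. For $f,h\in\F_p[u,z]$, the class $f\sigma+h\tau$ is
invariant exactly when $h$ is invariant and $h=f(u,z)-f(u,z+u)$. In that case
$u$ divides $h$, and we can remove the term $h\tau$ by subtracting an
invariant multiple of the invariant class
$\beta(\sigma\tau)=u\tau-\sigma z$. So the $Z_2$-invariants in $H^*(E)$ form a
free $\F_p[u,\zeta_0]$-module with basis
$\{1,\sigma,\sigma\tau,\beta(\sigma\tau)\}$.

The group $T$ fixes $\tau$, $z$ and $\zeta_0$, and acts on $\sigma$ and $u$
by one and the same character of order $p-1$. The result follows upon taking
$T$-invariants and then the kernel of restriction to $Z$.
\end{proof}

Thus each element of $K$ involves at least $p-1$ factors $\sigma$ or $u$.
This leaves enough room to interpolate between the subgroups $E_i$.

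\begin{Lem}\label{l:interp}
Let $(\kappa_i)_{i\in\F_p}$ be elements of $K$ whose sum is zero. Then there
is a unique $r\in R$ such that $r|_A=0$ and $r_i=\kappa_i$ for all $i$. If
$\kappa_0=0$, then $r|_{M_0}=0$.
\end{Lem}

\begin{proof}
Uniqueness follows from Proposition \ref{p:detect}. It suffices to find a
class $r\in H^*(S)$ with the stated properties, since they are preserved by
averaging over $T$.

We expand the $\kappa_i$ in terms of the basis of Lemma \ref{l:K}, and use
multiplication by $y^{p-1}$ and $\zeta$. This reduces us to the case
$\kappa_i=f(i)\kappa$, where $\kappa$ is one of the four basis elements and
$f\colon\F_p\to\F_p$ is a function whose values sum to zero. By applying
$\beta$, we can further assume that $\kappa$ is $\sigma u^{p-2}$ or
$\sigma\tau u^{p-2}$. Write $f(i)=\sum_{j=0}^{p-2}f_ji^j$, and set
\[ F=\sum_{j=0}^{p-2}f_jy^{p-2-j}w^j. \]
Then $F_i=f(i)u^{p-2}$. If $f(0)=0$, then $F$ is a multiple of $w$, and so
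vanishes on $M_0$.

If $\kappa=\sigma u^{p-2}$, take $r=aF$. If $\kappa=\sigma\tau u^{p-2}$, let
$g$ be as in Lemma \ref{l:classes}(b), write
$g(i)f(i)=\sum_{j=0}^{p-1}h_ji^j$, and take
\[ r=\eta F-\sum_{j=0}^{p-2}h_jy^{p-1-j}w^j-h_{p-1}\theta. \]
By Lemma \ref{l:classes}, $r|_A=0$ and $r_i=f(i)\kappa$ in both cases. If
$f(0)=0$, then $h_0=0$, and every term of $r$ vanishes on $M_0$.
\end{proof}

\begin{Prop}\label{p:sym}
For each permutation $\pi$ of $\F_p$, there is a unique map
$\Phi_\pi\colon R\to R$ such that, for all $r\in R$ and $i\in\F_p$,
\[ \Phi_\pi(r)|_A=r|_A\qquad\text{and}\qquad\Phi_\pi(r)_{\pi(i)}=r_i. \]
It has the following properties.
\begin{enuma}
\item It is an automorphism of $R$ as a graded algebra over the Steenrod
algebra.
\item The classes $(\alpha^{\pi(i)})^*\Phi_\pi(r)$ and $(\alpha^i)^*r$ have
the same restriction to $M_0$.
\item If $\beta r=0$, then $\Phi_\pi(r)-r\in\beta R$.
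\end{enuma}
\end{Prop}

\begin{proof}
For $r\in R$, the elements $r_{\pi^{-1}(i)}-r_i$ lie in $K$ and sum to zero.
We obtain $\Phi_\pi(r)$ by adding to $r$ the class given by Lemma
\ref{l:interp}. It is unique by Proposition \ref{p:detect}.

\smallskip\noindent\textbf{(a) } By Proposition \ref{p:detect}, $R$ embeds in
$H^*(A)\times\prod_iH^*(E)$ as an algebra over the Steenrod algebra. The map
$\Phi_\pi$ is the restriction of a permutation of the factors, and
$\Phi_{\pi^{-1}}$ is its inverse.

\smallskip\noindent\textbf{(b) } Let $d\in R$ be the difference of the two
classes. Since $\alpha$ centralizes $A$, we have $d|_A=0$. The components
$d_j=\Phi_\pi(r)_{j+\pi(i)}-r_{j+i}$ lie in $K$ and sum to zero, and $d_0=0$.
So $d|_{M_0}=0$ by Lemma \ref{l:interp}.

\smallskip\noindent\textbf{(c) } The elements $r_{\pi^{-1}(i)}-r_i$ are
$\beta$-cycles in $K$. By Lemma \ref{l:K}, they have the form $\beta\kappa_i$
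for some $\kappa_i\in K$. Since they sum to zero, we can take
$\kappa_0=-\sum_{i\ne0}\kappa_i$. If $r'\in R$ is the class which Lemma
\ref{l:interp} attaches to the $\kappa_i$, then $\Phi_\pi(r)-r=\beta r'$.
\end{proof}

We are now ready to prove the first part of Theorem \ref{t:main}.

\begin{Prop}\label{p:cohom}
If $|I|=|J|$, then $B\calf_I$ and $B\calf_J$ are cohomologically equivalent.
\end{Prop}

\begin{proof}
Choose a permutation $\pi$ such that $\pi(I)=J$. Since $B_0\le M_0$,
Proposition \ref{p:sym}(b) and \eqref{e:stable} show that $\Phi_\pi$ sends
$H^*(\calf_I)$ onto $H^*(\calf_J)$. By Proposition \ref{p:sym}(a) and Theorem
\ref{t:BF}(a), this gives an isomorphism $H^*(B\calf_I)\cong H^*(B\calf_J)$
of algebras over the Steenrod algebra.

It remains to compare the Bockstein spectral sequences. By Theorem
\ref{t:BF}(b), those of $B\calf_I$ and $B\calf_J$ embed, page by page, in
that of $BS$. The map $\Phi_\pi$ commutes with $\beta$, so it induces an
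isomorphism between their second pages. By Proposition \ref{p:sym}(c), this
isomorphism commutes with the two embeddings. An isomorphism of pages with
this property commutes with the differentials, since the embeddings do and
are injective. It therefore induces an isomorphism of the next pages, with
the same property. The result follows by induction.
\end{proof}

\section{The stable homotopy type}\label{s:stable}

Let $L_0<L$ be as in Lemma \ref{l:groups}(c). The index $|L:L_0|=p+1$ is
prime to $p$, so $H^*(L)$ embeds in $H^*(L_0)$. Two distinct Sylow
$p$-subgroups of $L$ intersect in $B_0$, and $L_0$ is the normalizer of one
of them. By the Cartan--Eilenberg stable elements theorem, a class
$\xi\in H^*(L_0)$ lies in $H^*(L)$ if and only if $\xi|_{B_0}$ is
$L$-invariant.

Let $Y$ be the homotopy fibre of $\Sigma^\infty BL_0\to\Sigma^\infty BL$, so
that $H^*(Y)=H^*(L_0)/H^*(L)$. For $i\in\F_p$, let
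\[ \rho_i\colon R\longrightarrow H^*(Y) \]
send $r$ to the class of $((\alpha^i)^*r)|_{L_0}$. By \eqref{e:stable},
\begin{equation}\label{e:kernel}
H^*(\calf_I)=\bigcap_{i\in I}\Ker(\rho_i).
\end{equation}
Define $\overline{Y}$ in the same way from $L_0/Z<L/Z$.

\begin{Lem}\label{l:onto}
The homomorphism $(\rho_i)\colon R\to\bigoplus_{i\in\F_p}H^*(Y)$ is onto.
\end{Lem}

\begin{proof}
Fix $\xi\in H^*(L_0)$. Since $\alpha$ permutes the $\rho_i$ cyclically, it
suffices to find $r\in R$ such that $\rho_0(r)=[\xi]$ and $\rho_j(r)=0$ for
all $j\ne0$.

Set $v=\xi|_{B_0}$, a class invariant under the Borel subgroup
$D=\gen{X^2}T$ of $\SL_2(p)$. Choose $\omega\in\SL_2(p)\sminus D$ which
normalizes $T$. By the Bruhat decomposition,
\begin{equation}\label{e:bruhat}
v+\sum_{n\in\gen{X^2}}n\omega v\quad\text{is $L$-invariant.}
\end{equation}
Set $r=-\tr_{B_0}^S(\omega v)$. Since $\omega v$ is $T$-invariant, $r$ lies
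in $R$.

We compute $r|_{B_j}$ with the Mackey formula. Since $S=AB_0$, the double
cosets $B_jfB_0$ have representatives $f\in A$. We have
$B_j\cap fB_0f^{-1}=Z_2$, except when $j=0$ and $f\in Z_3$. As $f$
centralizes $Z_2$, each double coset with intersection $Z_2$ contributes
$-\tr_{Z_2}^{B_j}\bigl((\omega v)|_{Z_2}\bigr)$. The isomorphism
$\alpha^j\colon B_0\to B_j$ is the identity on $Z_2$, so $(\omega v)|_{Z_2}$
extends to $B_j$. These contributions therefore vanish by Lemma \ref{l:tr}.
We conclude that
\[ r|_{B_0}=-\sum_{n\in\gen{X^2}}n\omega v\qquad\text{and}\qquad
r|_{B_j}=0\quad(j\ne0). \]
By \eqref{e:bruhat}, $r|_{B_0}-v$ is $L$-invariant. Hence $\rho_0(r)=[\xi]$,
and $\rho_j(r)=0$ for $j\ne0$.
\end{proof}

The following splitting completes the proof of Theorem \ref{t:main}.

\begin{Prop}\label{p:stable}
For each $I\subseteq\F_p$, there are homotopy equivalences
\[ \Sigma^\infty B\calf_I\simeq\Sigma^\infty B\calf_{\F_p}\vee
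\bigvee_{i\notin I}Y\qquad\text{and}\qquad
\Sigma^\infty B\calfb_I\simeq\Sigma^\infty B\calfb_{\F_p}\vee
\bigvee_{i\notin I}\overline{Y}. \]
\end{Prop}

\begin{proof}
By \eqref{e:kernel} and Lemma \ref{l:onto}, there is an exact sequence
\begin{equation}\label{e:ses}
0\longrightarrow H^*(\calf_{\F_p})\longrightarrow H^*(\calf_I)
\xrightarrow{\ (\rho_i)\ }\bigoplus_{i\notin I}H^*(Y)\longrightarrow0.
\end{equation}
For $i\notin I$, consider the composite
\[ Y\longrightarrow\Sigma^\infty BL_0\xrightarrow{\ \alpha^i\ }
\Sigma^\infty BN\xrightarrow{\ \tr\ }\Sigma^\infty BS
\xrightarrow{\ \iota\ }\Sigma^\infty B\calf_I. \]
The transfer acts on $R$ as multiplication by $|N:S|=p-1$, so this composite
induces $-\rho_i$ in cohomology. By Theorem \ref{t:BF}(b), there is also a
composite
\[ \Sigma^\infty B\calf_{\F_p}\longrightarrow\Sigma^\infty BS
\xrightarrow{\ \iota\ }\Sigma^\infty B\calf_I \]
which induces, in reduced cohomology, a retraction of the first map in
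\eqref{e:ses}.

Together, these define a map from
$\Sigma^\infty B\calf_{\F_p}\vee\bigvee_{i\notin I}Y$ to
$\Sigma^\infty B\calf_I$, which by \eqref{e:ses} induces an isomorphism in
mod $p$ cohomology. Both spectra are bounded below, and their integral
homology groups are finite $p$-groups. So the map is a homotopy equivalence.

For $\calfb_I$, we replace each of $S$, $N$, $A$, $Z_2$, $Z_3$, $B_i$, $L_0$
and $L$ by its quotient by $Z$. The intersections and indices used in this
section are unaffected, so Lemma \ref{l:onto} and the above argument apply
without change.
\end{proof}

\end{document}
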